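# The Exact Value of Access Control in Networked Cournot Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much welfare a platform can guarantee by choosing which of $n$ Cournot firms with convex costs may sell in which markets. For affine demand, we show that open access loses at most a fraction $(n+1)/(3n+5)$ of the welfare that the *best single firm* could generate. This strengthens the open access theorem of Pang, Lin, Fu, Kleeman, Bitar and Wierman, which bounds the loss by the same fraction of the welfare that *all firms* could generate. We then show that the worst-case price of anarchy under the optimal access network is exactly $(13n+19)/(9n+15)$, for every $n$ and any number of markets. The right constant for convex costs is therefore $13/9$, and the previously asserted bound of $4/3$ already fails with two firms. For log-concave demand, we show that access control lowers the worst-case price of anarchy from $(\frac12+o(1))\sqrt n$ to $(\frac12+o(1))\ln n/\ln\ln n$, and no further.

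## 1. Introduction

An online marketplace rarely dictates how much its sellers produce, but it does decide which buyers they can reach. This decision matters for welfare. A seller with market power holds back output, and costlier rivals fill part of the gap. Admitting those rivals lowers prices, but it also moves production away from the firm best able to carry it out.

Pang et al. (2019) measure this effect in a networked Cournot model with $n$ firms, convex costs and affine demand. Under *open access*, where every firm may sell in every market, they prove the tight price of anarchy bound $\frac32\left(1-\frac1{3n+6}\right)$. Under *discriminatory access*, where the platform chooses the network, they prove a bound of $4/3$ for linear costs, and they state that it extends to convex costs.

*In this paper, we find the worst-case efficiency of access control when production costs are convex.* Convexity changes the platform's problem. With linear costs, the cheapest firm could serve the whole economy efficiently, so the other firms are dispensable. With convex costs, a firm may be expensive at the margin and still own cheap initial units that no other firm can replace. The platform cannot exclude the expensive units without losing the cheap ones.

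This raises three questions. Which economies make open access inefficient? How much of the loss can the best network recover? And do the answers persist when demand is not affine?

### 1.1 Our Contributions

We begin with open access (Section 3). Let $V$ be the largest welfare that any one firm could generate alone. We prove that the equilibrium welfare loss is at most $\frac{n+1}{3n+5}V$ (Theorem 1). The theorem of Pang et al. is the same inequality with $V$ replaced by the efficient welfare of the entire economy, which is never smaller than $V$ and can be much larger.

We next consider discriminatory access (Section 4). We prove that the worst-case price of anarchy under the optimal network is exactly $(13n+19)/(9n+15)$, which increases to $13/9$ (Theorem 2). The platform obtains this guarantee by comparing just two networks. The matching lower bound shows that the $4/3$ bound does not extend to convex costs, although it leaves the results for linear costs untouched. To our knowledge, the best valid bound previously available for convex costs was the one inherited from open access, which tends to $3/2$.

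Finally, we allow arbitrary log-concave demand (Section 5). No constant guarantee is then possible, but access control is far more valuable. The worst-case price of anarchy is $\frac12\sqrt n+O(1)$ under open access (Proposition 2) and $(\frac12+o(1))\ln n/\ln\ln n$ under the optimal network (Theorem 3).

### 1.2 Related Literature

Our results belong to two lines of work, one on access control in platforms and one on the efficiency of quantity competition.

**Platform Design and Access Control.** The closest work is Pang et al. (2019), whose model we use and whose results we cite by their arXiv numbering. Its precursor, Lin et al. (2017), gives the $3/2$ bound for open access and the $4/3$ bound under an explicit assumption of linear costs. Our lower bound for affine demand modifies the linear instance that Pang et al. use to show tightness for open access. The observation that removing a minor firm can raise welfare goes back at least to Lahiri and Ono (1988). Cowan (2024) studies how this effect depends on the curvature of demand.

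**Networked Competition and Efficiency Loss.** Abolhassani et al. (2014), Bimpikis et al. (2019), and Hajiaghayi and Mahdavi (2026) study the structure and computation of networked Cournot equilibria. For one market with affine demand, Johari and Tsitsiklis (2005) prove the $3/2$ bound. Tsitsiklis and Xu (2014) refine it using equilibrium output and marginal costs, and they also treat convex demand. Our refinement uses only the primitives of the economy and holds for any number of markets.

For nonlinear demand in one market, Anderson and Renault (2003), Guo and Yang (2005), and Corchón (2008) relate welfare loss to curvature and market structure. Proposition 2 adapts estimates of this kind and serves mainly as a benchmark. In particular, its term $e-2$ is the monopoly deadweight loss estimate of Anderson and Renault. Its term $(\sqrt n+1)/2$ also arises in the capacity game of Acemoglu et al. (2009).

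Our starting inequality, Lemma 1, is a standard use of first-order conditions, as in Correa et al. (2008) and Roughgarden and Schoppmann (2015). Our contribution lies in the profiles to which it is applied and in the way the resulting loss is charged to firms.

## 2. Preliminaries

### 2.1 Platform Model

Let $F=\{1,\dots,n\}$ be the firms and $M=\{1,\dots,m\}$ the markets. The platform chooses a network $\mathcal E\subseteq F\times M$. Open access is the choice $\mathcal E=F\times M$.

*Producer model:* Firm $i$ supplies $q_{ij}\ge0$ to market $j$. We write $\mathcal Q(\mathcal E)$ for the set of profiles with $q_{ij}=0$ whenever $(i,j)\notin\mathcal E$. Firm $i$ pays $C_i(s_i)$ for its total output $s_i=\sum_jq_{ij}$.

**Assumption 1.** Each $C_i:\mathbb R_+\to\mathbb R_+$ is continuous, convex and differentiable on $(0,\infty)$, with $C_i(0)=0$.

Such a function is nondecreasing. We write $C_i'(0)$ for its right derivative at zero.

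*Demand model:* The price in market $j$ is $p_j(d_j)$, where $d_j=\sum_iq_{ij}$. Demand is *affine* if $p_j(z)=\alpha_j-\beta_jz$ with $\alpha_j,\beta_j>0$. It is *log-concave* if each $p_j:\mathbb R_+\to\mathbb R$ is continuously differentiable and strictly decreasing, $p_j(0)>0$, and
$$g_j(z):=-z\,p_j'(z)\quad\text{is nondecreasing.}$$
This is the condition of Novshek (1985), and it says that quantity demanded is a log-concave function of price. The monotonicity of $g_j$ holds whenever $p_j$ is concave. Demand is log-concave throughout the paper.

*Social welfare:* With $U_j(d)=\int_0^dp_j(z)\,dz$, define
$$\mathrm{SW}(q)=\sum_jU_j(d_j)-\sum_iC_i(s_i),\qquad \mathrm{SW}^*=\max_{q\in\mathcal Q(F\times M)}\mathrm{SW}(q).$$
The maximum exists because $p_j(z)\to-\infty$ as $z\to\infty$. We set aside the trivial case $\mathrm{SW}^*=0$.

**Definition 1 (Stand-Alone Value).** The *stand-alone value* of firm $i$ is
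$$V_i=\max\{\mathrm{SW}(q):q\in\mathcal Q(\{i\}\times M)\}.$$
We put $V=\max_iV_i$ and call $\tau=V/\mathrm{SW}^*$ the *dominance ratio*.

Each $U_j$ is subadditive, so $1/n\le\tau\le1$. If all costs are linear, then $\tau=1$.

### 2.2 Networked Competition Model

Firm $i$ earns $\sum_jq_{ij}p_j(d_j)-C_i(s_i)$. An *equilibrium* is a pure Nash equilibrium of the resulting game on $\mathcal Q(\mathcal E)$.

The marginal revenue $p_j(d_j)-(q_{ij}/d_j)g_j(d_j)$ decreases in $q_{ij}$, so each payoff is concave in the firm's own quantities. Write $P_j=p_j(d_j)$ and $b_j=-p_j'(d_j)$. Then $q\in\mathcal Q(\mathcal E)$ is an equilibrium if and only if, for all $(i,j)\in\mathcal E$,
$$P_j-b_jq_{ij}\le C_i'(s_i),\qquad\text{with equality if }q_{ij}>0. \tag{1}$$

No best response supplies market $j$ with more than the zero of $p_j$. An equilibrium therefore exists by the theorem of Rosen (1965) for games with compact convex strategy sets and continuous payoffs that are concave in each player's own strategy. For affine demand and convex costs, the equilibrium is unique on every network (Abolhassani et al. 2014).

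**Definition 2 (Price of Anarchy).** Let $W(\mathcal E)$ be the infimum of $\mathrm{SW}$ over the equilibria on $\mathcal E$. For $S\subseteq F$, abbreviate $W(S\times M)$ to $W(S)$. The prices of anarchy of open access and of optimal discriminatory access are
$$\rho_{\rm open}=\frac{\mathrm{SW}^*}{W(F)},\qquad \rho_{\rm disc}=\frac{\mathrm{SW}^*}{\max_{\mathcal E\subseteq F\times M}W(\mathcal E)}.$$

**Remark 1.** Our lower bounds use one market, and they extend to every $m$ as follows. Add $1$ to $p_1$ and to every marginal cost, which changes no payoff and no welfare value. Then add $m-1$ markets with $p_j(z)=1-z$. On any network, the new markets receive no supply in an equilibrium or in a welfare-maximizing profile.

## 3. Open Access Platforms

In this section we show that the welfare lost under open access is controlled by the capabilities of one firm. Define
$$\kappa_n=\frac{n+1}{3n+5}\in\left[\tfrac14,\tfrac13\right).$$

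**Theorem 1.** *For affine demand, convex costs and any number of markets,*
$$\mathrm{SW}^*-W(F)\le\kappa_n\max_{i\in F}V_i.$$
*For every $n$ and $m$, there is an instance in which equality holds.*

Dividing by $\mathrm{SW}^*$ gives a price of anarchy bound.

**Corollary 1.** *For affine demand and convex costs, $\rho_{\rm open}\le1/(1-\kappa_n\tau)$.*

Replacing $\tau$ by $1$ gives $\frac32\left(1-\frac1{3n+6}\right)$, which is the bound in Theorem 1 of Pang et al. Corollary 1 is strictly stronger whenever no single firm can attain the efficient welfare. For example, if no firm alone can generate more than half of the efficient welfare, then $\rho_{\rm open}<6/5$. Proposition 1 below shows that the corollary is tight for every $\tau\ge9/(5n+4)$.

### 3.1 Comparing Equilibria with Efficient Profiles

Our upper bounds rest on two lemmas, both valid for log-concave demand. The first compares an equilibrium with any other feasible profile.

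**Lemma 1.** *Let $q$ be an equilibrium on $S\times M$, let $y\in\mathcal Q(S\times M)$, and put $Y_j=\sum_iy_{ij}$. Then*
$$\mathrm{SW}(y)-\mathrm{SW}(q)\le\sum_j\left[b_j\sum_iq_{ij}(y_{ij}-q_{ij})-\int_{d_j}^{Y_j}\big(P_j-p_j(z)\big)\,dz\right]. \tag{2}$$
*Each integral in (2) is nonnegative. Moreover,*
$$\mathrm{SW}(q)\ge\sum_jb_j\sum_iq_{ij}^2. \tag{3}$$

The second lemma lets us assume that each firm has the same efficient share in every market. Fix an efficient profile, with firm outputs $s_i^*$, market quantities $d_j^*$ and total output $Q>0$. Call $x_i=s_i^*/Q$ the *efficient share* of firm $i$.

**Lemma 2.** *The profile $q_{ij}^*=x_id_j^*$ is efficient. There is a number $p^*$ such that $p_j(d_j^*)=p^*$ whenever $d_j^*>0$, and $C_i'(s_i^*)=p^*$ whenever $s_i^*>0$. The quantities*
$$\mu_i=p^*s_i^*-C_i(s_i^*),\qquad\Gamma=\sum_j\int_0^{d_j^*}g_j(z)\,dz$$
*are nonnegative and satisfy $\sum_jU_j(d_j^*)=\Gamma+p^*Q$ and $\mathrm{SW}^*=\Gamma+\sum_i\mu_i$.*

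Here $\mu_i$ is the profit of firm $i$ at the competitive price, and $\Gamma$ is the consumer surplus at that price.

To prove Theorem 1, we apply Lemma 1 to a modified efficient profile in which the largest firm produces less. The size of the reduction depends on that firm's share. The only competitive profit that enters the resulting estimate is that firm's own, and this profit is also part of its stand-alone value. The proofs are in Appendix A.

## 4. Discriminatory Access Platforms

Theorem 1 says that open access performs poorly only if some firm could do well alone. In that case, the platform can give that firm exclusive access. No other use of the network improves on this in the worst case.

**Theorem 2.** *For affine demand, convex costs and any number of markets,*
$$\rho_{\rm disc}\le\min\left\{\frac1{1-\kappa_n\tau},\ \frac4{3\tau}\right\}\le\frac{13n+19}{9n+15}. \tag{4}$$
*The guarantee is achieved by the better of the two networks $F\times M$ and $\{i^*\}\times M$, where $i^*$ maximizes $V_i$. For every $n$ and $m$, the supremum of $\rho_{\rm disc}$ over all such instances equals $(13n+19)/(9n+15)$.*

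Letting $n\to\infty$ gives the following.

**Corollary 2.** *For affine demand and convex costs, optimal discriminatory access preserves at least $9/13$ of the efficient welfare. No larger constant is valid.*

### 4.1 Worst-Case Cost Profiles

The dependence on $\tau$ in Corollary 1 and Theorem 2 is also sharp, and one family of instances shows this for both.

**Proposition 1.** *Let $n\ge2$, $m\ge1$ and $\tau_0\in[9/(5n+4),1]$. There is a sequence of instances with affine demand and convex costs along which*
$$\tau\to\tau_0,\qquad\rho_{\rm open}\to\frac1{1-\kappa_n\tau_0},\qquad\rho_{\rm disc}\to\min\left\{\frac1{1-\kappa_n\tau_0},\frac4{3\tau_0}\right\}.$$

These instances have one firm with linear cost and $n-1$ fringe firms. Each fringe firm has a small amount of very cheap output and an unlimited amount of expensive output. When the linear firm is admitted, equilibrium welfare is convex in the number of fringe firms admitted with it. The platform therefore gains nothing by admitting only part of the fringe. The proofs are in Appendix B.

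### 4.2 Linear versus Convex Costs

For linear costs we have $\tau=1$, and (4) recovers the known bound of $4/3$. Pang et al. assert the same bound for convex costs in their Corollary 2 and the paragraph preceding it. The following instance contradicts that assertion.

**Example 1.** Take one market with $p(d)=2-d$ and two firms with
$$C_1(s)=s,\qquad C_2(s)=\frac{15}{11}s-\frac1{88}\Big(1-\big((1-44s)^+\big)^2\Big).$$
Both costs satisfy Assumption 1. By (1), the three nonempty networks give the following outcomes.

| Firms admitted | Equilibrium quantities | Welfare |
|---|---|---|
| $\{1\}$ | $(1/2,\ 0)$ | $3/8$ |
| $\{2\}$ | $(0,\ 7/22)$ | $79/484$ |
| $\{1,2\}$ | $(5/11,\ 1/11)$ | $3/8$ |

The profile $(43/44,\,1/44)$ has welfare $487/968$. Hence $\rho_{\rm disc}\ge487/363>4/3$.

The argument offered for the extension replaces each cost by a linear function whose slope is the firm's equilibrium marginal cost. This reduction is valid for open access. However, the slopes depend on the network, so the reduction does not commute with optimization over networks.

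Theorem 2 and Proposition 1 show exactly when the constant $4/3$ survives. For $n\ge2$, it is valid if $\tau=1$ or $\tau\le(3n+5)/(4n+4)$, and counterexamples exist with $\tau$ arbitrarily close to any value in between.

## 5. Platforms with Log-Concave Demand

Under affine demand, the two designs differ by a modest constant factor. Under log-concave demand, they differ exponentially.

**Theorem 3.** *Over instances with $n$ firms, $m$ markets, log-concave demand and convex costs,*
$$\sup\rho_{\rm disc}=\left(\frac12+o(1)\right)\frac{\ln n}{\ln\ln n}\qquad\text{as }n\to\infty,$$
*uniformly in $m$. The upper bound is achieved by a network of the form $S\times M$ and holds at every equilibrium of that network. The lower bound holds with concave inverse demand, at every equilibrium of every network.*

For comparison, open access behaves as follows.

**Proposition 2.** *Over the same instances, for every $n$ and $m$,*
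$$\frac{\sqrt n+1}2\le\sup\rho_{\rm open}\le\frac{\sqrt n+1}2+e-2.$$

Applied to a single firm, Proposition 2 gives $V_i\le(e-1)W(\{i\})$. Thus $\rho_{\rm disc}\le e-1$ for linear costs. The growth in Theorem 3 requires both nonlinear demand and nonlinear costs.

### 5.1 Admitting Firms of Comparable Size

The upper bound in Theorem 3 comes from admitting a group of firms whose efficient shares are not too different. In the notation of Lemma 2, assign to firm $i$ the portion
$$w_i=\mu_i+x_i\Gamma$$
of the efficient welfare, so that $\sum_iw_i=\mathrm{SW}^*$.

**Lemma 3.** *We have $w_i\le V_i$ for every firm $i$. For every nonempty $T\subseteq F$,*
$$\sum_{i\in T}w_i\le\Big(1+|T|\sum_{i\in T}x_i^2\Big)W(T)+2\Big(\max_{i\in T}x_i\Big)\mathrm{SW}^*.$$

We partition the firms into about $\ln n/(2\ln\ln n)$ groups in such a way that the terms involving shares are negligible in total. One of the groups then achieves the bound. For the lower bound, we construct the same number of classes of firms, to leading order, and show that no admitted set realizes appreciably more than the value of one class. The proofs are in Appendix C.

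## 6. Conclusion and Future Work

Under affine demand, the loss from open access is less than a third of what the best single firm could generate. This leads to the exact guarantee for access control with convex costs, namely a fraction $(9n+15)/(13n+19)$ of the efficient welfare. Under log-concave demand, access control replaces a loss factor of order $\sqrt n$ by one of order $\ln n/\ln\ln n$.

Several questions remain. Our two-network rule is optimal in the worst case, but we have not settled the complexity of finding the best network for a given convex instance. Lemma 2 uses the fact that any firm could serve any market at the same cost, so transport costs would require a different argument. Finally, we have not treated the controlled allocation platforms of Pang et al., for which a comparable exact analysis would be of interest.

## Appendix A. Proofs from Section 3

### A.1 Proof of Lemma 1

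For $i\in S$, convexity and (1) give
$$C_i\Big(\sum_jy_{ij}\Big)-C_i(s_i)\ge C_i'(s_i)\sum_j(y_{ij}-q_{ij})\ge\sum_j(P_j-b_jq_{ij})(y_{ij}-q_{ij}).$$
The second inequality holds term by term, because either (1) is an equality or $q_{ij}=0\le y_{ij}$. Summing over $i$ and subtracting from the change in utility, $\sum_j\int_{d_j}^{Y_j}p_j(z)\,dz$, gives (2).

Since $p_j$ is decreasing, each integral in (2) is nonnegative, whichever of $d_j$ and $Y_j$ is larger. Taking $y=0$ and dropping the integrals gives (3). ∎

### A.2 Proof of Lemma 2

The profile $(x_id_j^*)$ has firm totals $s_i^*$ and market totals $d_j^*$, so it is efficient. If $s_i^*>0$ and $d_j^*>0$, its $(i,j)$ entry is positive, and optimality gives $p_j(d_j^*)=C_i'(s_i^*)$. This holds for every such pair, so all these numbers have a common value $p^*$.

Convexity and $C_i(0)=0$ give $\mu_i\ge0$, and $g_j\ge0$ gives $\Gamma\ge0$. Integration by parts gives $U_j(d_j^*)=p^*d_j^*+\int_0^{d_j^*}g_j(z)\,dz$. Both identities follow by summation. ∎

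### A.3 Proof of Theorem 1

Write $\kappa=\kappa_n$. Let firm 1 have the largest efficient share, and put $x=x_1$ and $D=\sum_j\beta_j(d_j^*)^2$. Since $\alpha_j=p^*+\beta_jd_j^*$ whenever $d_j^*>0$,
$$\sum_jU_j(\sigma d_j^*)=\sigma p^*Q+\left(\sigma-\frac{\sigma^2}2\right)D\qquad(0\le\sigma\le1). \tag{5}$$
Firm 1 alone can supply $xd_j^*$ to each market $j$, at total cost $C_1(s_1^*)$. By (5),
$$V\ge\mu_1+\left(x-\frac{x^2}2\right)D. \tag{6}$$
The rest of the proof has three parts.

*Part 1: A comparison profile.* Let $t\in[0,\kappa x]$, to be chosen in Part 3. Define
$$y_{1j}=(x-t)d_j^*,\qquad y_{ij}=x_id_j^*\quad(i\ge2).$$
By (5), moving from $q^*$ to $y$ lowers utility by $tp^*Q+t^2D/2$. By convexity, it lowers the cost of firm 1 by at least $(t/x)C_1(s_1^*)$. Since $Q=s_1^*/x$,
$$\mathrm{SW}^*-\mathrm{SW}(y)\le\frac{t^2}2D+\frac tx\mu_1\le\frac{t^2}2D+\kappa\mu_1. \tag{7}$$

*Part 2: Comparison with the equilibrium.* For vectors $u,v\in\mathbb R^n$ with coordinate sums $\bar u$ and $\bar v$, we claim that
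$$\sum_iu_i(v_i-u_i)-\frac{(\bar v-\bar u)^2}2\le\frac14\left(\sum_iv_i^2-\frac{\bar v^2}{n+2}\right). \tag{8}$$
Put $e_i=u_i-v_i/2$ for $1\le i\le n$, and $e_0=\bar v-\bar u$. The left side of (8) equals
$$\frac14\sum_iv_i^2-\left(\frac{e_0^2}2+\sum_{i=1}^ne_i^2\right).$$
Since $e_0+e_1+\dots+e_n=\bar v/2$, the Cauchy–Schwarz inequality gives
$$\frac{\bar v^2}4\le(n+2)\left(\frac{e_0^2}2+\sum_{i=1}^ne_i^2\right).$$
This proves (8).

For affine demand, $b_j=\beta_j$ and the integral in (2) equals $\beta_j(Y_j-d_j)^2/2$. Apply (2) to the open access equilibrium $q$. Then apply (8) in each market $j$, with $u_i=q_{ij}$ and $v_i=y_{ij}$. This gives
$$\mathrm{SW}(y)-W(F)\le\frac D4\left((x-t)^2+\sum_{i\ge2}x_i^2-\frac{(1-t)^2}{n+2}\right). \tag{9}$$
Combining (6), (7) and (9), we obtain $\mathrm{SW}^*-W(F)-\kappa V\le D\Delta$, where
$$\Delta=\frac{t^2}2+\frac14\left((x-t)^2+\sum_{i\ge2}x_i^2-\frac{(1-t)^2}{n+2}\right)-\kappa\left(x-\frac{x^2}2\right).$$

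*Part 3: Choice of $t$.* It remains to choose $t$ so that $\Delta\le0$.

Suppose first that $x\le1/2$, and take $t=0$. Since $\sum_ix_i^2\le x$,
$$\Delta\le G_0(x):=\frac14\left(x-\frac1{n+2}\right)-\kappa\left(x-\frac{x^2}2\right).$$
The function $G_0$ is convex, $G_0(0)<0$, and
$$G_0(1/2)=\frac18\left(\frac n{n+2}-\frac{3n+3}{3n+5}\right)<0.$$
Hence $\Delta\le0$.

Suppose next that $x>1/2$, and take $t=\kappa(2x-1)$, which lies in $[0,\kappa x]$. Since $\sum_{i\ge2}x_i^2\le(1-x)^2$,
$$\Delta\le G(x,t):=\frac{t^2}2+\frac14\left((x-t)^2+(1-x)^2-\frac{(1-t)^2}{n+2}\right)-\kappa\left(x-\frac{x^2}2\right).$$
The quadratic form $a^2+b^2-(a+b)^2/(n+2)$ is positive semidefinite. Substituting $a=x-t$ and $b=1-x$ shows that $G$ is jointly convex.

Our point $(x,t)$ lies on the segment from $(1/2,0)$ to $(1,\kappa)$. At the first endpoint, $G(1/2,0)=G_0(1/2)<0$. At the second, the identity $(1-\kappa)\frac{n+1}{4(n+2)}=\frac\kappa2$ gives
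$$G(1,\kappa)=\frac{\kappa^2}2+\frac{\kappa(1-\kappa)}2-\frac\kappa2=0.$$
Hence $\Delta\le0$ in this case too, and the inequality is proved.

For $n=1$, equality holds with $p(d)=1-d$ and zero cost, where $\mathrm{SW}^*=V=1/2$ and $W(F)=3/8$. For $n\ge2$, it holds in the instance of Section B.1 with $\tau_0=1$. Remark 1 covers every $m$. ∎

## Appendix B. Proofs from Section 4

### B.1 Proof of Proposition 1

By Remark 1 we may take $m=1$. Fix $0<\delta\le1/(3n+5)$ and set
$$c=\frac{n+2}{3n+5},\qquad R=\frac12\left(\frac1{\tau_0}-1\right),\qquad r=\frac R{n-1},\qquad A=\frac{2r}\delta.$$
Then $1/3<c<1/2$, and the hypothesis on $\tau_0$ gives $0\le r\le5/18$.

Let $\psi(s)=1-((1-s/\delta)^+)^2$. This function is concave and continuously differentiable on $\mathbb R_+$. It takes values in $[0,1]$ and equals $1$ for $s\ge\delta$. Define
$$p(d)=A+1-d,\qquad C_1(s)=As,\qquad C_i(s)=(A+c)s-r\psi(s)\quad(i\ge2).$$
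For $i\ge2$ we have $C_i(0)=0$ and $C_i'(0)=c>0$, so Assumption 1 holds. The constant $A$ cancels from all payoffs, and
$$\mathrm{SW}(q)=d-\frac{d^2}2-c\sum_{i\ge2}q_i+r\sum_{i\ge2}\psi(q_i). \tag{10}$$

*Part 1: Efficient welfare and stand-alone values.* Equation (10) gives $\mathrm{SW}^*\le\frac12+R$. The profile with $d=1$ and $q_i=\delta$ for all $i\ge2$ gives $\mathrm{SW}^*\ge\frac12+R-(n-1)c\delta$. Hence $\mathrm{SW}^*\to1/(2\tau_0)$ as $\delta\to0$.

We have $V_1=1/2$, while for $i\ge2$,
$$V_i\le\frac{(1-c)^2}2+r\le\frac29+\frac5{18}=\frac12.$$
Thus $V=1/2$ and $\tau\to\tau_0$. If $\tau_0=1$, then $\mathrm{SW}^*=V=1/2$ exactly.

*Part 2: Networks that admit firm 1.* Admit firm 1 and $k$ other firms, where $0\le k\le n-1$, and put $u_k=(1-2c)/(k+2)$. Note that $u_k\ge u_{n-1}=1/(3n+5)\ge\delta$.

Let firm 1 produce $c+u_k$, and let every other admitted firm produce $u_k$. The price is then $A+c+u_k$, and (1) holds. This is therefore the unique equilibrium. By (10), its welfare is
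$$f(k)=\frac12-c+\frac{3c^2}2+cu_k-\frac{u_k^2}2+kr.$$
Substitution gives
$$f(0)=\frac38,\qquad f(n-1)=\frac{n+2}{3n+5}+R=\frac12\left(\frac1{\tau_0}-\kappa_n\right).$$
Treating $k\ge0$ as a real variable and using $c>1/3$, we find
$$f''(k)=\frac{(1-2c)\big(2c(k+2)-3(1-2c)\big)}{(k+2)^4}\ge\frac{(1-2c)(10c-3)}{(k+2)^4}>0.$$
So $f$ is maximized at $k=0$ or at $k=n-1$.

*Part 3: Networks that exclude firm 1.* By (10), any profile with $q_1=0$ has welfare at most $(1-c)^2/2+R<2/9+R<f(n-1)$.

We conclude that
$$W(F)=\frac12\left(\frac1{\tau_0}-\kappa_n\right),\qquad\max_{\mathcal E}W(\mathcal E)=\max\left\{\frac38,\,W(F)\right\}.$$
Neither value depends on $\delta$. Letting $\delta\to0$ completes the proof. ∎

### B.2 Proof of Theorem 2

Apply Theorem 1 to the whole economy, and then to the economy containing only firm $i^*$. Since $\kappa_1=1/4$,
$$W(F)\ge(1-\kappa_n\tau)\,\mathrm{SW}^*,\qquad W(\{i^*\})\ge\tfrac34V=\tfrac34\tau\,\mathrm{SW}^*.$$
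This gives the first inequality in (4).

In the minimum in (4), the first term increases with $\tau$ and the second decreases. They agree at $\tau_0=4/(3+4\kappa_n)$, where their common value is
$$1+\frac43\kappa_n=\frac{13n+19}{9n+15}.$$
This gives the second inequality.

For $n\ge2$ we have $1\ge\tau_0>12/13>9/(5n+4)$, so Proposition 1 shows that this value is the supremum. For $n=1$ the value is $4/3$, and a monopolist with linear cost attains it. ∎

## Appendix C. Proofs from Section 5

### C.1 Proof of Proposition 2

*Part 1: Upper bound.* Apply (2) to an open access equilibrium $q$ and an efficient profile $y$. A market with $d_j=0$ contributes at most zero. Fix any other market, drop its index, and put $a=\max_iq_i$ and $\theta=a/d\in(0,1]$. Since $\sum_iq_iy_i\le aY$, the market contributes at most
$$b\Big(ad-\sum_iq_i^2\Big)+\int_d^Y\big(ba-P+p(z)\big)\,dz. \tag{11}$$

The symmetric matrix of the quadratic form $q_1\sum_iq_i$ has largest eigenvalue $(\sqrt n+1)/2$. Hence $ad\le\frac{\sqrt n+1}2\sum_iq_i^2$.

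If $Y\le d$, the integral in (11) is nonpositive. For $z\ge d$, monotonicity of $g$ gives
$$P-p(z)=\int_d^z\frac{g(v)}v\,dv\ge bd\ln(z/d).$$
So in all cases the integral in (11) is at most
$$\int_d^{de^\theta}bd\big(\theta-\ln(z/d)\big)\,dz=bd^2(e^\theta-1-\theta)\le(e-2)ba^2\le(e-2)b\sum_iq_i^2.$$
Summing over markets and using (3), we obtain
$$\mathrm{SW}^*-\mathrm{SW}(q)\le\left(\frac{\sqrt n-1}2+e-2\right)\mathrm{SW}(q).$$

*Part 2: Lower bound.* Take one market with $p(d)=1-d^N$, where $N\ge2$. Let $\varepsilon=1/(\sqrt n+1)$, $C_1=0$, and $C_i(s)=(1-\varepsilon)s$ for $i\ge2$. Then $\mathrm{SW}^*=N/(N+1)$.

At an equilibrium the price is nonnegative by (1), so $d\le1$. Also $P=1-bd/N$. Summing (1) over all firms gives
$$1+(n-1)\varepsilon\le b\,(1+n/N).$$
Condition (1) also gives $q_1\le1/b$, and $q_i\le\varepsilon/b$ for $i\ge2$. Therefore
$$\mathrm{SW}(q)\le q_1+\varepsilon\sum_{i\ge2}q_i\le\left(1+\frac nN\right)\frac{1+(n-1)\varepsilon^2}{1+(n-1)\varepsilon}=\left(1+\frac nN\right)\frac2{\sqrt n+1}.$$
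Let $N\to\infty$ and apply Remark 1. ∎

### C.2 Proof of Lemma 3

Let $y_{ij}=x_id_j^*$ for $i\in T$, and $y_{ij}=0$ otherwise. Put $X=\sum_{i\in T}x_i$. Concavity of $U_j$ and Lemma 2 give
$$\mathrm{SW}(y)\ge X(\Gamma+p^*Q)-\sum_{i\in T}C_i(s_i^*)=\sum_{i\in T}w_i.$$
Taking $T=\{i\}$ shows that $w_i\le V_i$.

Now let $q$ be any equilibrium on $T\times M$, and write $\bar x=\max_{i\in T}x_i$. We apply (2), drop the integrals, and bound each market's term.

If $d_j\ge d_j^*/2$, we use $q_{ij}(y_{ij}-q_{ij})\le y_{ij}^2/4$ and $d_j^2\le|T|\sum_iq_{ij}^2$ to get
$$b_j\sum_iq_{ij}(y_{ij}-q_{ij})\le b_jd_j^2\sum_{i\in T}x_i^2\le\Big(|T|\sum_{i\in T}x_i^2\Big)\,b_j\sum_iq_{ij}^2.$$
By (3), these markets contribute at most $|T|\big(\sum_{i\in T}x_i^2\big)\mathrm{SW}(q)$ in total.

If $d_j<d_j^*/2$, we use $b_jd_j=g_j(d_j)$ and monotonicity of $g_j$ to get
$$b_j\sum_iq_{ij}(y_{ij}-q_{ij})\le\bar x\,d_j^*\,g_j(d_j)\le2\bar x\int_{d_j^*/2}^{d_j^*}g_j(z)\,dz.$$
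These markets contribute at most $2\bar x\,\Gamma\le2\bar x\,\mathrm{SW}^*$ in total.

Adding the two bounds and taking the infimum over equilibria proves the lemma. ∎

### C.3 Proof of Theorem 3

Throughout, $n$ is larger than a suitable absolute constant.

*Part 1: Upper bound.* Put $\overline W=\max_{S\subseteq F}W(S)$ and
$$h=\frac{\ln n}{(\ln\ln n)^3},\qquad\xi=\frac{(\ln\ln n)^2}{\ln n},\qquad\Lambda=\frac{\ln n}{2\ln h}.$$
Then $h\ge2$ and $1/n\le\xi\le1/h$. We divide the firms according to their efficient shares.

*Large firms* have $x_i>\xi$, and there are at most $1/\xi$ of them. Lemma 3 and the one-firm case of Proposition 2 give $w_i\le V_i\le2\overline W$ for each.

*Small firms* have $x_i\le1/n$. If there are any, they form one group $T$. It satisfies $|T|\sum_{i\in T}x_i^2\le1$ and $\max_{i\in T}x_i\le\xi$.

The remaining firms are sorted into layers. Layer $\ell\ge0$ contains those with
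$$\xi h^{-2(\ell+1)}<x_i\le\xi h^{-2\ell}.$$
A nonempty layer has $h^{2\ell}<n$, so there are at most $\Lambda+1$ nonempty layers. Within each layer, form groups by adding firms one at a time, and close a group as soon as its total share reaches $1/h$. This produces at most $h$ closed groups overall, and at most one unclosed group in each layer.

Each such group $T$ has total share $X_T\le1/h+\xi\le2/h$. Its shares differ by a factor of at most $h^2$, so $|T|\max_{i\in T}x_i\le h^2X_T$. Hence
$$|T|\sum_{i\in T}x_i^2\le h^2X_T^2\le2hX_T.$$

Including the group of small firms, we have at most $\Lambda+h+2$ groups, and they satisfy
$$\sum_T|T|\sum_{i\in T}x_i^2\le2h+1,\qquad\sum_T\max_{i\in T}x_i\le h\xi+\xi\sum_{\ell\ge0}h^{-2\ell}+\xi\le(h+3)\xi.$$
Summing Lemma 3 over the groups and adding the large firms gives
$$\mathrm{SW}^*\le\left(\Lambda+3h+3+\frac2\xi\right)\overline W+2(h+3)\xi\,\mathrm{SW}^*.$$
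Now $(h+3)\xi\to0$, both $h$ and $1/\xi$ are $o(\ln n/\ln\ln n)$, and $\Lambda=(\frac12+o(1))\ln n/\ln\ln n$. The upper bound follows.

*Part 2: Lower bound.* By Remark 1 we may take one market. Let $p(d)=1-d^n$ and
$$\eta=\frac1{\ln\ln n},\qquad K=\left\lceil\frac{(\ln n)^2}{\eta^3}\right\rceil,\qquad L=\left\lfloor\frac{\ln n}{\ln K}\right\rfloor,\qquad\varepsilon=\frac\eta L.$$
Then $\eta<1$, $K\ge\max\{2,L^2/\eta^3\}$, and $L=(\frac12+o(1))\ln n/\ln\ln n$.

For $\ell=0,\dots,L-1$, put $z_\ell=1/(LK^\ell)$ and create a class of $K^\ell$ firms with $C_i(0)=0$ and marginal cost
$$C_i'(s)=(1-\varepsilon)\min\left\{1,\frac{(s-z_\ell)^+}{\eta z_\ell}\right\}.$$
This uses at most $K^L\le n$ firms. Give each remaining firm the cost $(1-\varepsilon)s$. All costs satisfy Assumption 1, and all marginal costs lie in $[0,1-\varepsilon]$. Each class can produce $1/L$ at no cost, so
$$\mathrm{SW}^*\ge\int_0^1(1-z^n)\,dz=\frac n{n+1}.$$

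Admit any set $S$ of $k\ge1$ firms, and let $q$ be any equilibrium. As in Section C.1, $d\le1$ and $P=1-bd/n$. Summing (1) over $S$ gives $kP-bd\le k(1-\varepsilon)$, and therefore
$$k\varepsilon\le bd\,(1+k/n)\le2b.$$
Condition (1) also gives $bq_i\le1$. Hence
$$q_i\le\frac2{k\varepsilon}\qquad\text{for all }i. \tag{12}$$

A firm in class $\ell$ satisfies $s-C_i(s)\le\varepsilon s+\min\{s,(1+\eta)z_\ell\}$. A firm outside the classes satisfies $s-C_i(s)=\varepsilon s$. Since $p\le1$ and $d\le1$,
$$\mathrm{SW}(q)\le\varepsilon+\sum_{\ell=0}^{L-1}B_\ell,\qquad B_\ell:=\sum_{i\in S\text{ in class }\ell}\min\{q_i,(1+\eta)z_\ell\}.$$
The sum defining $B_\ell$ has at most $\min\{K^\ell,k\}$ terms. With $v_\ell=K^\ell/k$, this fact and (12) give
$$LB_\ell\le\min\left\{1+\eta,\ \frac2{v_\ell},\ \frac{2L^2v_\ell}\eta\right\}.$$

The numbers $v_\ell$ form a geometric sequence with ratio $K\ge2$. We split the classes into three ranges.

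- The classes with $v_\ell\ge1/\eta$ contribute at most $4\eta$ to $\sum_\ell LB_\ell$, by the second bound.
- The classes with $v_\ell\le\eta^2/L^2$ contribute at most $4\eta$, by the third bound.
- At most one class lies strictly between these thresholds, because $K\ge L^2/\eta^3$. It contributes at most $1+\eta$.

Thus every equilibrium of every network has welfare at most $(1+10\eta)/L$. It follows that
$$\rho_{\rm disc}\ge\frac n{n+1}\cdot\frac L{1+10\eta}=\left(\frac12+o(1)\right)\frac{\ln n}{\ln\ln n}.\qquad∎$$
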